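# Hole spectral function of a Bose insulator from the edge of an inter-band Bragg spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study theoretically the inter-band Bragg response of a one-dimensional Mott insulator, keeping the interaction between the excited atom and the lowest band to all orders. We prove that, in the limit of a wide upper band, the lower edge of the spectrum at Bragg momentum $q$ is the hole spectral function $A(q,\omega)$ convolved with a universal kernel. The convolution has an explicit inverse, which the final-state interaction makes stable. One momentum-integrated spectrum therefore yields the momentum-resolved spectral function, without band mapping and without an approximate theory of the insulator. The result holds throughout the gapped phase, with an error uniform in the chain length. For any bandwidth, exact sum rules give the particle-hole coherence independently of the final-state interaction.

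---

The Mott insulator (MI) of bosons in an optical lattice [1] is among the simplest strongly correlated states that can be prepared in the laboratory. The energies, weights and lifetimes of its holes are contained in the spectral function $A(k,\omega)$. Cold-atom analogues of photoemission give access to this function [2–5], as does a recent interferometric proposal [6]. These methods select the momentum of the extracted atom, and they arrange for that atom not to interact with the sample.

Inter-band Bragg spectroscopy [7,8] has neither feature. It measures only the total absorption, and the excited atom keeps moving through the gas. Fabbri *et al.* [8] neglected the final-state interaction beyond its Hartree part and wrote the spectrum as an integral of $A$ over all momenta. With a Bogoliubov theory of the MI, they then related the skewness of the spectrum to the particle-hole coherence. To obtain $A(k,\omega)$ itself they proposed adding band mapping, again for a freely propagating atom.

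In this Letter we show that, for a wide upper band, $A(q,\omega)$ can be recovered from the total absorption alone, with the final-state interaction present. The bottom of the band selects the momentum of the excited atom. Number conservation reduces its interaction with the MI to a one-body problem that can be solved and divided out. The derivation is given in full in the Supplementary Material.

We use the two-band model of Ref. [8] at zero temperature, on a ring of $L$ sites, with $\hbar$ and the lattice spacing set to one. The lowest band is described by

$$
H_b=-J\sum_x(b_x^\dagger b_{x+1}+{\rm h.c.})+\sum_x\Big[\frac U2n_x(n_x-1)-\mu n_x\Big]-E_0 ,\tag{1}
$$

with $J,U>0$ and no cutoff on the occupations. Our only many-body assumption is that the system is a MI. That is, $H_b$ has a unique ground state $\Omega$ in Fock space, with integer filling $\bar n$ and a gap at least $\Delta>0$ independent of $L$. We choose $E_0$ so that $H_b\Omega=0$. The hole spectral function is

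$$
A(k,\omega)=\langle\Omega|b_k^\dagger\,\delta(\omega-H_b)\,b_k|\Omega\rangle .\tag{2}
$$

The upper band has dispersion $J'e(p)$, measured from its minimum. We allow any shape of finite range,

$$
e(p)=\sum_{a=1}^{a_0}2t_a(1-\cos ap),\qquad \sum_a a^2t_a=1,\qquad e(p)>0\ \text{ for }p\ne0,
$$

so that the effective mass is $1/2J'$. For a band with its minimum at the zone edge, $q$ is shifted by $\pi$. An excited atom, created by $c_x^\dagger$ and with position $X$ and momentum $P$, has an on-site repulsion $V\ge0$ with the lowest band:

$$
H=H_b+T+V(n_X-\bar n),\qquad T=J'e(P).\tag{3}
$$

After removing the Franck-Condon factor, the band offset and the Hartree shift, the measured response is

$$
S(q,\omega)=\langle\Omega|\rho_q^\dagger\,\delta(\omega-H)\,\rho_q|\Omega\rangle,\qquad
\rho_q=L^{-1/2}\sum_xe^{iqx}c_x^\dagger b_x .\tag{4}
$$

Our main result is that for large $J'$

$$
\sqrt{J'}\,S(q,\omega)\simeq\int dE\;\mathcal K(E)\,A(q,\omega+E_s-E),\tag{5}
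$$

$$
\mathcal K(E)=\sqrt{E_B}\;\delta(E+E_B)+\frac{\theta(E)}{2\pi}\frac{\sqrt E}{E+E_B}.\tag{6}
$$

Here $E_B=V^2/4J'$ is an exciton binding energy. The constant $E_s$ is a $q$-independent frequency offset, fixed by the static structure factor $S_0(p)$ of the MI:

$$
E_s=\frac{V^2}{J'}\sigma,\qquad \sigma=\frac1L\sum_{p\neq0}\frac{S_0(p)}{e(p)} .
$$

The precise statement is as follows. *Fix $J,U,\mu,\bar n,\Delta$ and $e(p)$. Fix also an energy $E_*$, a number $\epsilon>0$ and a smooth function $f$ of compact support, and put $f_{\mathcal K}(\omega)=\int dE\,\mathcal K(E)f(\omega+E-E_s)$. There is a constant $C$ such that*

$$
\Big|\sqrt{J'}\!\int\! d\omega\,f(\omega)S(q,\omega)-\int\! d\omega\,f_{\mathcal K}(\omega)A(q,\omega)\Big|\le C\Big(\frac U{J'}\Big)^{1/4-\epsilon}\tag{7}
$$

*for every allowed $q$, whenever $J'\ge U$, $E_B\le E_*$ and $L\ge J'/U$.*

There is no expansion in $J/U$ or in $V$. At fixed $E_B$, the coupling $V$ grows as $\sqrt{J'}$ and eventually exceeds both $U$ and the gap. The bare bubble of Ref. [8] corresponds to $\mathcal K=\theta(E)/(2\pi\sqrt E)$. It is therefore wrong at leading order when the edge is resolved on the scale $E_B$.

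Equation (5) has a simple origin. Near the bottom of a wide band the excited atom has a wavelength of order $\sqrt{J'/U}$ sites. It carries almost no momentum, so the hole takes up all of $q$. On this length scale the dressed hole is a point, and its charge is exactly $-1$ whatever its internal state. The atom thus sees the potential $-V\delta(x)$, whose local density of states is $\mathcal K/\sqrt{J'}$. The remaining density fluctuations of the incompressible background average out, leaving only the shift $E_s$.

The kernel is the one-dimensional contact version of Elliott's exciton line shape [9]. Excitons in optical lattices were discussed in Ref. [10], and replicas of a hole band are known in photoemission from excitons [11]. What Eq. (7) adds is a factorization for the full interacting spectral function, including its incoherent part, with a controlled error.

We now invert the convolution at fixed $E_B$. Let $f$ be the desired resolution function, and define

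$$
R(\tau)=\int dE\,\mathcal K(E)e^{-\tau(E+E_B)},\qquad
F(\omega)=\int_{1-i\infty}^{1+i\infty}\frac{d\tau}{2\pi i}\,\frac{e^{-\tau\omega}}{R(\tau)}\int d\omega'\,e^{\tau\omega'}f(\omega'),\tag{8}
$$

with energies in units of $U$. After $F$ is cut off smoothly at negative frequencies, one has

$$
\int d\omega\,f(\omega)A(q,\omega)=\sqrt{J'}\int d\omega\,F(\omega+E_B+E_s)\,S(q,\omega)+O\big[(U/J')^{1/4-\epsilon}\big].\tag{9}
$$

The filter $F$ depends on the system only through $E_B$. If $E_s$ is unknown, $A$ is still determined up to one common frequency shift.

For $V=0$, Eq. (9) is an Abel inversion, $A\simeq2\sqrt{\pi J'}\,\partial_\omega^{1/2}S$, which amplifies rapidly varying noise. For $V>0$ we show that $|R(\tau)|\ge0.4\sqrt{E_B}$ on the whole half-plane ${\rm Re}\,\tau\ge0$. An error $\delta S$ in the data then changes Eq. (9) by at most $5(J'/V)\|f\|_2\|\delta S\|_2$.

Quasi-hole parameters can be read off without any inversion. Suppose that $A(q,\omega)$ begins with an isolated peak $Z(q)\delta(\omega-\omega_h(q))$. The limiting spectrum (5) then begins with a line at $\omega_h(q)-E_B-E_s$, of weight $Z(q)V/2J'$.

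When the upper band is not wide, the coherence can still be extracted exactly, but the skewness is not a clean measure of it. To see this, take $J=0$, where there is no coherence, and a cosine upper band on a long chain. The spectrum is then the local density of states of $T-V\delta_{X0}$. Its variance is $2J'^2$ and its third central moment is $2J'^2V$, giving a skewness $V/(\sqrt2J')$. Its bound state has weight $V/\sqrt{V^2+4J'^2}$. This is linear in small $V/J'$, rather than quadratic as estimated in the supplement of Ref. [8].

The $q$ dependence of the moments avoids this contamination. With $s_r=c_r^\dagger b_r\Omega$, translation invariance gives

$$
\int d\omega\,f(\omega)S(q,\omega)=\sum_re^{-iqr}\langle s_r,f(H)s_0\rangle .\tag{10}
$$

Only $T$ moves the excited atom, so

$$
\int d\omega\,\omega S(q,\omega)={\rm const}-2J'\sum_at_a\cos(aq)\,\langle b_a^\dagger b_0\rangle ,\tag{11}
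$$

where $V$ enters only the $q$-independent constant. For a cosine band, reaching site $m<L/2$ with $H^m$ requires every factor to be a hop. Hence

$$
\frac1L\sum_qe^{imq}\int d\omega\,\omega^mS(q,\omega)=(-J')^m\langle b_m^\dagger b_0\rangle .\tag{12}
$$

These identities hold for all $J,U,J'$ and $V$. They extend the first-moment rule for rf spectra of lattice bosons [12] to the whole one-body density matrix.

In summary, the edge of an inter-band Bragg spectrum determines the hole spectral function at the Bragg momentum, and the final-state interaction can be divided out non-perturbatively. Equation (7) is asymptotic. We have not evaluated $C$, which may grow as the gap closes, and we do not claim that the exponent is optimal. Nor do we claim that the data of Ref. [8] lie in the asymptotic regime. Traps, finite temperature and band-changing collisions are outside the model. It would be interesting to find the counterpart of Eq. (5) in the superfluid, where the sum defining $\sigma$ is expected to diverge.

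---

# Supplementary material

The derivation adapts three known techniques: moment bounds from a Poincaré inequality [13], weighted resolvent estimates [14], and oscillating test functions [15]. The analogue of $E_s$ for a classical oscillating potential appears in Ref. [16].

We set $U=1$, $\ell=\sqrt{J'}$ and $\lambda=V/\ell$. Then $\lambda=2\sqrt{E_B}$ is bounded and $E_s=\lambda^2\sigma$. It suffices to treat large $\ell$. Let $M=\ell^\epsilon$ with $\epsilon$ small. We use the following conventions, all uniform in $L\ge\ell^2$.

- Constants $C$ may depend on $\epsilon$ and on moment orders. Exponents $c$ do not, and $c_0$ denotes small positive constants.
- $\alpha\lesssim\beta$ means $\alpha\le CM^c\beta$.
- A quantity is *negligible* if it is $O(\ell^{-k})$ for every $k$.
- Sites satisfy $-L/2<x\le L/2$. We write $\langle x\rangle=1+|x|$ and $\nabla v_x=v_{x+1}-v_x$.

## I. Density fluctuations in the Mott insulator

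**Height variables.** For a configuration $n$ of $\bar nL$ atoms, define $h$ by $h_x-h_{x-1}=n_x-\bar n$ and $\sum_xh_x=0$. For a configuration with one hole, first add an atom at the origin. In that sector,

$$
n_x-\bar n=h_x-h_{x-1}-\delta_{x0}.\tag{S1}
$$

Write $e(p)=(2-2\cos p)\,m(p)$. The trigonometric polynomial $m$ is strictly positive, with $m(0)=1$, so the convolution $m^{-1}$ has an exponentially decaying kernel. Put $\tilde h=m^{-1}h$. A Fourier transform gives $\sigma=\langle h_x\tilde h_x\rangle_\Omega$. We also need the partial sums

$$
\nabla\chi_x=\tilde h_x,\qquad \nabla Y_x=h_x\tilde h_x-\sigma,\qquad \chi_0=Y_0=0 .
$$

The field $\chi$ is periodic. We use $Y$ only on the ring cut at $L/2$.

The off-diagonal elements $H_{nn'}$ of $H_b$ are zero or at most $-J$. Those describing hops across bond $y$ sum in modulus to at most $J\nu_y$, where $\nu_y=n_y+n_{y+1}+1$. For a real function $B$ of the occupations, define

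$$
\Gamma_B(n)=\sum_{n'\ne n}|H_{nn'}|\,(B_{n'}-B_n)^2 .
$$

In particular, a single hop changes $B$ by at most $(\Gamma_B/J)^{1/2}$.

A hop across bond $y$ changes $h_x$ by $\pm d^y_x$, where $d^y_x=\delta_{xy}-1/L$. The matrix $k_{xy}=|d^y_x|+|(m^{-1}d^y)_x|$ has bounded row and column sums. Let $I_x$ be the set of $|x|$ bonds between $0$ and $x$. By Cauchy-Schwarz,

$$
\Gamma_{h_x}\le C\nu_x,\qquad
\Gamma_{\chi_x}+\Gamma_{Y_x}\le C\sum_{x'\in I_x}\sum_yk_{x'y}\,\nu_y\,(1+h_{x'}^2+\tilde h_{x'}^2).\tag{S2}
$$

**Ground-state moments.** The state $\Omega$ is positive and translation invariant. The gap gives

$$
\Delta\,{\rm Var}\,B\le\langle B\Omega,H_bB\Omega\rangle=\tfrac12\sum_{n\neq n'}|H_{nn'}|\,\Omega_n\Omega_{n'}(B_{n'}-B_n)^2\le\tfrac12\langle\Gamma_B\rangle .
$$

Apply this to $B^p$, using $\Gamma_{B^p}\le C\Gamma_B(B^2+\Gamma_B)^{p-1}$. Young's inequality gives $\langle B^{2p}\rangle\le2\langle B^p\rangle^2+C\langle\Gamma_B^p\rangle$. If $\langle B\rangle=0$, induction over $p=1,2,4,\dots$ yields

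$$
\langle B^{2p}\rangle\le C\langle\Gamma_B^p\rangle .\tag{S3}
$$

For $B=h_x$, express $\nu_x$ in terms of heights. Equation (S3) becomes $\langle h_x^{2p}\rangle\le C(1+\langle h_x^{2p}\rangle^{1/2})$. All moments of $h_x$, $\tilde h_x$ and $n_x$ are therefore bounded, and so is $\sigma$. By (S2) and (S3), the same holds for $\chi_x/\langle x\rangle^{1/2}$ and $Y_x/\langle x\rangle^{1/2}$.

**States with a hole.** Acting with $b_r$ multiplies the probability of a configuration by $n_r$ and shifts $h$ by ${\rm sgn}(r)(1_{I_r}-|r|/L)$. This shift is bounded and has $\ell^1$ norm at most $2|r|$. Hence, in the state $s_r$:

(a) $h_x$ and $n_x$ have bounded moments.

(b) The $p$th moments of $\chi_x/\langle x\rangle^{1/2}$ and $Y_x/\langle x\rangle^{1/2}$ are at most $C\langle r\rangle^p$.

(c) The part of $s_r$ with $|\chi_r|<|r|/4$ has norm at most $C\langle r\rangle^{-p}$ for every $p$. Indeed, $\chi_r$ is shifted by $|r|(1-|r|/L)+O(1)$, while its fluctuations are of order $\langle r\rangle^{1/2}$.

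(d) $\|H_b^ps_r\|\le C$ for every $p$. Indeed, $H_b^pb_r\Omega$ is a nested commutator acting on $\Omega$, hence a polynomial in the operators near $r$.

We call $B$ *tame* in a vector $u$ if, for some $c$, $\||B|^pu\|\le CM^{c(p+1)}$ for all $p\ge0$. Products and convex combinations of uniformly tame variables are tame. By Markov's inequality, the part of $|B|^pu$ with $|B|>M^{c+1}$ is negligible. A tame variable can thus be bounded by a power of $M$ at negligible cost. This remains true if $u$ is multiplied by a diagonal weight, or by an operator on the excited atom, whose norm is polynomial in $\ell$.

**A commutator bound.** Let $\phi_{nn'}$ be real and antisymmetric, and put $\Gamma(n)=\sum_{n'}|H_{nn'}|\phi_{nn'}^2$. In the one-hole sector,

$$
\Big|\sum_{n,n'}H_{nn'}\phi_{nn'}u_n^*v_{n'}\Big|\le\|\Gamma^{1/2}u\|\,\|H_b^{1/2}v\|+\|H_b^{1/2}u\|\,\|\Gamma^{1/2}v\| .\tag{S4}
$$

To prove this, let $\psi>0$ be the lowest state of the sector, with energy $E'\ge0$. Write $u=\psi\alpha$ and $v=\psi\beta$. Then

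$$
\langle u,(H_b-E')u\rangle=\sum_{\{n,n'\}}|H_{nn'}|\,\psi_n\psi_{n'}|\alpha_{n'}-\alpha_n|^2 .
$$

Order each pair so that $\psi_n\ge\psi_{n'}$. Its contribution to (S4) is $H_{nn'}\phi_{nn'}$ times

$$
\psi_n\psi_{n'}\big[\alpha_n^*(\beta_{n'}-\beta_n)-(\alpha_{n'}-\alpha_n)^*\beta_n\big].
$$

Now apply Cauchy-Schwarz, using $\psi_n\psi_{n'}|\alpha_n|^2\le|u_n|^2$ and the same bound for $\beta$. The position of the excited atom is a spectator index.

## II. Final-state interaction

By (S1), we have to compare

$$
H=H_b+T-V\delta_{X0}+V(h_X-h_{X-1})\qquad\text{with}\qquad H^0=H_b+T-V\delta_{X0}-\lambda^2\sigma .
$$

Let $\mathcal H$ stand for $H$, $H^0$ or $H_b$. In the last case the excited atom is omitted, and the condition $L\ge\ell^2$ is not used. Let $z$ lie in a fixed bounded set, with $1/M\le\eta=|{\rm Im}\,z|\le1$, and let $|r|\lesssim1$. Put $u=(\mathcal H-z)^{-1}s_r$, and write $u_x$ for its component with $X=x$.

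**Local bounds.** For a positive diagonal weight $w$, the imaginary part of $\langle w^2u,(\mathcal H-z)u\rangle$ gives

$$
\eta\|wu\|^2\le\|wu\|\,\|ws_r\|+\tfrac12|\langle u,[w^2,\mathcal H]u\rangle| .
$$

Thus $\|wu\|\le2\|ws_r\|/\eta$ whenever the commutator expectation is at most $\eta\|wu\|^2$.

First take $w=e^{\gamma|X-r|}$ with $\gamma=c_0\eta/\ell^2$. Only $T$ contributes to the commutator, and for every $0<\eta\le1$ we obtain

$$
\|u_x\|\le C\eta^{-1}e^{-c_0\eta|x-r|/\ell^2}.\tag{S5}
$$

Next take $w=Q^p$, where

$$
Q=\gamma^{-1}+\sum_ye^{-\gamma|y-x|}n_y+\gamma|h_x| .
$$

Only $H_b$ contributes now. A hop across bond $y$ changes $Q$ by at most $C\gamma(e^{-\gamma|y-x|}+|d_x^y|)$, so $\sum_{n'}|H_{nn'}||Q_{n'}-Q_n|\le C\gamma Q_n$. For $\gamma=c_0\eta/p$ it follows that

$$
\sum_{n'}|H_{nn'}|\,|Q_{n'}^{2p}-Q_n^{2p}|\le\eta\,Q_n^{2p},
$$

which is the required commutator bound. Together with (a), this gives $\||h_x|^pu\|\le CM^{2p+1}$.

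Hence $h_x$, $\tilde h_x$, $\nu_x$, $\Gamma_{\chi_x}/\langle x\rangle$ and $\Gamma_{Y_x}/\langle x\rangle$ are tame in $u$, uniformly in $x$. The variables $h_X$ and $h_{X-1}$ are tame too. For these, sum over the sites $|x|\le\ell^3$ and use (S5) on the remaining ones.

**Energy bound.** Define

$$
\|v\|_1^2=\|v\|^2+\|\ell\nabla v\|^2+\|H_b^{1/2}v\|^2 ,
$$

omitting the gradient when $\mathcal H=H_b$. We have $\langle v,Tv\rangle\ge c_0\|\ell\nabla v\|^2$. Telescoping and summation by parts give

$$
\ell\|v_x\|^2\le C\|v\|\|v\|_1,\qquad
V|\langle v,(h_X-h_{X-1})v\rangle|\le\lambda\|\ell\nabla v\|\big(\|h_Xv\|+\|h_{X-1}v\|\big).\tag{S6}
$$

Let $v=wu$, where $w$ depends only on $n$ and is bounded by a power of $\ell$. The heights in (S6) are then $\lesssim1$. Combining the real and imaginary parts of $\langle v,(\mathcal H-z)v\rangle$ yields

$$
\|v\|_1^2\lesssim|\langle v,(\mathcal H-z)v\rangle|+\text{negligible}.\tag{S7}
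$$

For $w=1$ and $\mathcal H=H$, the right side contains $|\langle u,s_r\rangle|\le C\|u_r\|\le C\ell^{-1/2}\|u\|_1$. The vector $\Psi=(H-z)^{-1}s_0$ therefore satisfies

$$
\|\Psi\|_1\lesssim\ell^{-1/2},\qquad \|\Psi_x\|\lesssim\ell^{-1}.\tag{S8}
$$

**Self-averaging.** Let $B$ be $\chi_x/\langle x\rangle^{1/2}$ or $Y_x/\langle x\rangle^{1/2}$, with $|x|\le\ell^3$. We show that $B$ is tame in $u$. Fix $k$ and put

$$
\varphi=\min(|B|/M^{c_1},\,k\ln\ell),\qquad v=e^\varphi u .
$$

Then

$$
\langle v,(\mathcal H-z)v\rangle=\langle v,e^\varphi s_r\rangle-\sum_{n\ne n'}H_{nn'}\big(e^{\varphi_n-\varphi_{n'}}-1\big)\langle v_n,v_{n'}\rangle .\tag{S9}
$$

Split the bracket into $\sinh$ and $\cosh-1$. Since $\Gamma_B$ is tame, we may restrict to configurations with $\Gamma_B\le M^c$. There, for large $c_1$, the jumps of $\varphi$ are below one, and

$$
\sum_{n'}|H_{nn'}|\big[\sinh^2(\varphi_n-\varphi_{n'})+\cosh(\varphi_n-\varphi_{n'})-1\big]\le CM^{c-2c_1}.
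$$

On the other configurations this sum is at most $C\ell^{2k}\Gamma_B$, and its contribution is negligible.

Apply (S4) to the $\sinh$ part and $2\|v_n\|\|v_{n'}\|\le\|v_n\|^2+\|v_{n'}\|^2$ to the rest. The sum in (S9) is then $\lesssim M^{-c_1}\|v\|_1^2$, up to a negligible term. For $c_1$ large enough, independently of $k$ and $\epsilon$, it is absorbed by the left side of (S7). Also $\|e^\varphi s_r\|\le C$ by (b).

Thus $\|v\|\lesssim1$, and the part of $u$ with $|B|>M^{c_1+1}$ has norm $\lesssim\ell^{-k}$ for every $k$. The moments of $B$ are at most polynomial in $\ell$ by the local bounds, so $B$ is tame.

This also shows that the hole stays near the origin. Take the source $s_0$ and $B=\chi_r/\langle r\rangle^{1/2}$, and let $c_*=2c_1+3$ with the value of $c_1$ for that source. If $|r|>M^{c_*}$, then $u$ is concentrated on $|\chi_r|<|r|/4$. By (c), $s_r$ is concentrated on the complement. Hence

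$$
\langle s_r,(\mathcal H-z)^{-1}s_0\rangle\ \text{ is negligible for }\ M^{c_*}<|r|\le\ell^3 .\tag{S10}
$$

From now on $|r|\le M^{c_*}$.

**Reference problem.** In $H^0$ the excited atom and the lowest band decouple. By (d), the part of $s_r$ with $H_b>M$ is negligible. We therefore need the one-body resolvent only at $\zeta=z+E_s-\omega$ with $0\le\omega\le M$.

Let $\kappa=\sqrt{-\zeta}$ with ${\rm Re}\,\kappa>0$. Both ${\rm Re}\,\kappa$ and $|{\rm Im}\,\kappa|$ exceed $M^{-2}$. Shifting the contour to ${\rm Im}\,p=c_0$ crosses one pole and gives

$$
G(x)=\int\frac{dp}{2\pi}\frac{e^{ip|x|}}{\ell^2e(p)-\zeta}
=\frac{1+O(M/\ell^2)}{2\ell\kappa}\,e^{-\kappa'|x|/\ell}+O(\ell^{-2}e^{-c_0|x|}),
$$

where $\kappa'=\kappa[1+O(M/\ell^2)]$. Periodic images are negligible because $L\ge\ell^2$. The resolvent of $T-V\delta_{X0}$ is

$$
G_V(x,r)=G(x-r)+\frac{VG(x)G(r)}{1-VG(0)},\qquad |1-VG(0)|\ge M^{-3}.
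$$

In particular,

$$
\ell\,G_V(r,0)=g(\zeta)+O(M^c/\ell),\qquad g(\zeta)=\frac1{2\sqrt{-\zeta}-\lambda}=\int\frac{\mathcal K(E)\,dE}{E-\zeta}.\tag{S11}
$$

The last equality follows from the pole of $g$ at $-E_B$ and its jump across the positive axis.

Now let $\Phi=(H^0-\bar z)^{-1}s_r$. Up to negligible terms, the same formulas give, for $j=0,1,2$,

$$
\|\nabla^j\Phi_x\|\lesssim\ell^{-1-j}e^{-|x|/\ell M^3}+\ell^{-2}\big(e^{-c_0|x|}+e^{-c_0|x-r|}\big).
$$

The bound for $j=0$ also holds for $H_b^{1/2}\Phi_x$. We may thus truncate $\Phi$ to $|x|\le\ell^{3/2}$, and all boundary terms below are negligible. Summing over this window,

$$
\|\langle X\rangle^{1/2}\nabla^j\Phi\|\lesssim\ell^{-j}\quad(j=0,1,2),\qquad\|\langle X\rangle^{1/2}H_b^{1/2}\Phi\|\lesssim1 .\tag{S12}
$$

**Removing the fluctuations.** Define $W_x=1+\lambda\chi_x/\ell$. Since $T=\ell^2\nabla^\dagger m\nabla$, we have

$$
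(TW)_x=-V(h_x-h_{x-1}),
$$

which cancels the large fluctuating potential. We also use the identity

$$
\chi_x(h_x-h_{x-1})+\sigma=\nabla(\chi_xh_{x-1}-Y_x).
$$

A direct calculation then gives $(H-\bar z)W\Phi=Ws_r+\mathcal R$, with

$$
\begin{aligned}
\mathcal R_x={}&\frac\lambda\ell[H_b,\chi_x]\Phi_x
-\lambda\sum_{a\ne0}t_{|a|}(\chi_{x+a}-\chi_x)\,\ell(\Phi_{x+a}-\Phi_x)\\
&+\lambda^2\big[\nabla(\chi_xh_{x-1}-Y_x)\big]\Phi_x+\frac{\lambda^3\sigma}{\ell}\chi_x\Phi_x .
\end{aligned}\tag{S13}
$$

Take the scalar product with $\Psi$. Since $W_0=1$,

$$
\langle s_r,(H-z)^{-1}s_0\rangle-\langle s_r,(H^0-z)^{-1}s_0\rangle=-\frac\lambda\ell\langle\chi_rs_r,\Psi\rangle-\langle\mathcal R,\Psi\rangle .\tag{S14}
$$

The first term on the right is $\lesssim\ell^{-2}$ by (b) and (S8). We bound the four contributions of (S13) using tameness, (S8) and (S12).

By (S4), the commutator term contributes

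$$
\lesssim\ell^{-1}\big(\|\langle X\rangle^{1/2}\Phi\|+\|\langle X\rangle^{1/2}H_b^{1/2}\Phi\|\big)\|\Psi\|_1\lesssim\ell^{-3/2}.
$$

The last term contributes $\lesssim\ell^{-1}\|\langle X\rangle^{1/2}\Phi\|\|\Psi\|\lesssim\ell^{-3/2}$.

The two middle terms have the form $(\nabla Z_x)\Theta_x$. In the second term, $Z_x$ is, up to a sign, a sum of $|a|$ neighboring values of $\chi$, and $\Theta_x=\ell(\Phi_{x+a}-\Phi_x)$. In the third, $Z_x=\chi_xh_{x-1}-Y_x$ and $\Theta=\Phi$. In both cases $Z_x/\langle x\rangle^{1/2}$ is tame in $\Phi$, and

$$
\|\langle X\rangle^{1/2}\Theta\|\lesssim1,\qquad\|\langle X\rangle^{1/2}\nabla\Theta\|\lesssim\ell^{-1}.
$$

Summation by parts gives

$$
\Big|\sum_x\langle(\nabla Z_x)\Theta_x,\Psi_x\rangle\Big|
=\Big|\sum_x\big[\langle Z_{x+1}\nabla\Theta_x,\Psi_{x+1}\rangle+\langle Z_{x+1}\Theta_x,\nabla\Psi_x\rangle\big]\Big|
\lesssim\ell^{-1}\|\Psi\|+\|\nabla\Psi\|\lesssim\ell^{-3/2}.
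$$

Combining (S11) and (S14), we arrive at

$$
\big|\ell\langle s_r,(H-z)^{-1}s_0\rangle-\langle b_r\Omega,\,g(z+E_s-H_b)\,b_0\Omega\rangle\big|\lesssim\ell^{-1/2}.\tag{S15}
$$

## III. The spectrum and its inversion

**Proof of Eq. (7).** We use the Helffer-Sjöstrand formula [17]. A smooth function $f$ of compact support has an extension $\tilde f$ with compact support in $|{\rm Im}\,z|\le1$, such that $|\bar\partial\tilde f|\le C|{\rm Im}\,z|^k$ for every $k$ and

$$
f(H)=\frac1\pi\int d^2z\;\bar\partial\tilde f(z)\,(H-z)^{-1}.
$$

The strip $\eta<1/M$ contributes negligibly, because the resolvents and $g$ are bounded by $C/\eta$. For $|r|\le M^{c_*}$, Eq. (S15) therefore gives

$$
\big|\ell\langle s_r,f(H)s_0\rangle-\langle b_r\Omega,f_{\mathcal K}(H_b)b_0\Omega\rangle\big|\lesssim\ell^{-1/2}.\tag{S16}
$$

It remains to control larger $|r|$. The first matrix element is negligible for $M^{c_*}<|r|\le\ell^3$ by (S10). For $|r|>\ell^3$, Eq. (S5) bounds it by $C(\ell^2/|r|)^k$ for every $k$, and the sum of these terms is negligible.

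For the second matrix element, note that $f_{\mathcal K}$ is smooth and vanishes at large frequency. It can be cut off at negative frequency because $H_b\ge0$. Apply (S10) with $\mathcal H=H_b$ and with $\ell$ replaced by $\max(\ell,|r|)$. The resulting bound $C\max(\ell,|r|)^{-k}$ also has a negligible sum over $|r|>M^{c_*}$.

Now multiply by $e^{-iqr}$ and sum over $r$. By Eq. (10) and the symmetry $A(-q,\omega)=A(q,\omega)$, the left side of Eq. (7) is at most $C\ell^{c\epsilon-1/2}$. Since $\ell^2=J'$ and $\epsilon$ is arbitrary, Eq. (7) follows. The constant depends on $f$ only through its support and bounds on its derivatives.

**Lower bound on $R$.** Let $E_B>0$. Substituting $E=y/\tau$ in Eq. (8) and continuing from real $\tau$ gives, for ${\rm Re}\,\tau\ge0$ and $\tau\neq0$,

$$
R(\tau)=\sqrt{E_B}+\frac{e^{-E_B\tau}}{2\pi\sqrt\tau}\int_0^\infty dy\,\frac{e^{-y}\sqrt y}{y+E_B\tau}.
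$$

Since $|y+E_B\tau|\ge y$, the second term has modulus at most $1/(2\sqrt{\pi|\tau|})$. If $E_B|\tau|\ge1/\pi$, this is at most $\sqrt{E_B}/2$.

If instead $E_B|\tau|<1/\pi$, the three factors of the second term have phases bounded by $1/\pi$, $\pi/4$ and $\pi/2$. The total phase is then at most $3\pi/4+1/\pi$ in modulus, so $|R|\ge\sqrt{E_B}\sin(\pi/4-1/\pi)$. In both cases $|R|\ge0.4\sqrt{E_B}$. For $E_B=0$ one has exactly $1/R=2\sqrt{\pi\tau}$.

**Proof of Eq. (9).** The function $1/R$ is analytic and polynomially bounded in the right half-plane, and the transform of $f$ decays rapidly on vertical lines. Hence $F$ is smooth. Moving the contour to the right shows that $F$ vanishes above the support of $f$. Inserting Eq. (8) gives

$$
\int dE\,\mathcal K(E)F(\omega+E+E_B)=f(\omega).
$$

For $\omega\ge0$, where $A$ is supported, this identity involves $F$ only at non-negative arguments. A smooth cutoff at negative frequencies thus leaves it unchanged and makes $F$ compactly supported. Equation (7), applied to the test function $F(\omega+E_B+E_s)$, is then Eq. (9).

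Finally, for $E_B>0$ we move the contour toward the imaginary axis and use Plancherel's theorem. This gives $\|F\|_2\le2.5\|f\|_2/\sqrt{E_B}$, which is the stability bound stated in the main text.
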